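\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\NEB}{\mathcal{NEB}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divi}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{BW}{Theorem (Burns--Wahl)}
\newtheorem*{SEP}{Theorem (Separatedness)}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Extended Burniat surfaces and conic bundles]{Extended Burniat surfaces: deformations and limits via conic bundles}
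\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This article gives a short proof of the theorem of Bauer and Catanese \cite{BC3} on the moduli of nodal and extended Burniat surfaces. The canonical models of these surfaces are Galois covers, with group $G:=(\ZZ/2\ZZ)^2$, of a quartic Del Pezzo surface with one node or of a cubic surface with three nodes. Their branch curves lie in fibres of two, respectively three, conic bundles, and the whole proof is built on these fibrations.

The simplifications are the following.
\begin{enumerate}
\item We bound the obstruction space by differentiating the conic bundle maps along twisted vector fields and comparing degrees. This is done on the singular Del Pezzo surface, for nodal and extended surfaces at once. It replaces the direct images of logarithmic sheaves, the linear systems and the Euler characteristic tables of \cite[\S\S 4, 5]{BC3}.
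\item For $K^2=4$ we show that both conic bundles survive in a one parameter limit, and we read off the limit from a single discriminant. We need neither the classification of quotients of rational double points, nor that of singular Del Pezzo surfaces, nor the degeneration results of \cite{BC2}.
\end{enumerate}

Let $\NEB_d$ be the set of nodal and extended Burniat surfaces with $K^2=d$, inside the moduli space $\mathfrak M^{can}_{1,d}$ of canonical surfaces with $\chi=1$ and $K^2=d$. The statement to be proved is \cite[Theorem 0.1]{BC3}.

\begin{theo}[Bauer--Catanese]\label{main}
1) $\NEB_4$ is a connected component of $\mathfrak M^{can}_{1,4}$. It is irreducible, normal and unirational, of dimension $3$. The nodal Burniat surfaces form an irreducible closed subset, whose open complement consists of the extended Burniat surfaces.

2) $\NEB_3$ is open in $\mathfrak M^{can}_{1,3}$. It is irreducible, normal and unirational, of dimension $4$.

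In both cases the base $\Def(S)$ of the Kuranishi family of each minimal model $S$ is smooth.
\end{theo}

Besides the basic theory of bidouble covers \cite{Cat84,Par} and of surfaces of general type, we use two general results; see \cite{BW} for the first and \cite{Kol} for the second.

\begin{BW}
If $S$ is a minimal surface of general type with canonical model $X$, then $\Def(S)\ra\Def(X)$ is a base change of a finite Galois covering between smooth germs. In particular it is finite, flat and surjective.
\end{BW}

\begin{SEP}
Given two flat families of canonical surfaces over a smooth curve $T$, every isomorphism between them over $T\setminus\{0\}$ extends to an isomorphism over $T$.
\end{SEP}

Several ideas are taken from earlier work. The plan of comparing $h^1(\Theta_S)$ with the dimension of an explicit family, and of then studying the quotient by $G$ of a degeneration, in which branch curves cannot merge, is that of \cite{BC2,BC3}. The appendix of \cite{BC3} already uses rulings of the blown up plane to compute some of the character spaces; it is the closest precedent for our section 4. Counting branch curves through a point in order to exclude degenerations is done case by case in \cite[\S 6]{BC3}, and in a log canonical form by Alexeev and Hu \cite{AH}, who compactify the loci of (non extended) Burniat surfaces. For $K^2=3$, Neves and Pignatelli \cite{NP} construct a four dimensional family by unprojection, and deduce its openness from \cite{BC3}.

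Section 1 recalls the surfaces, section 2 determines their singularities, and section 3 puts them in one family. Openness and smoothness are proved in section 4, closedness in section 5. In section 6 we deduce the second theorem of \cite{BC3}, on deformations of the $G$-action.

\section{The surfaces and their conic bundles}

We work over $\CC$, and $\equiv$ denotes linear equivalence. Fix $m\in\{2,3\}$ and set $d:=6-m$. In suitable coordinates $(z_1:z_2:z_3)$, the points used in \cite[\S 1]{BC3} are the coordinate points $P_1,P_2,P_3$ and
$$P_4=(1:1:1),\quad P_5=(\la:1:1),\quad P_6=(\la:1:\la),\qquad \la\neq0,1 .$$
Let $\tilde Y$ be the blow up of $\PP^2$ in $P_1,\dots,P_{3+m}$. Write $L$ for the class of a line, $E_i$ for the exceptional curves and $L_{ij}$ for the strict transform of the line $P_iP_j$. The $(-2)$-curves of $\tilde Y$ are $N_1:=L_{45}$ and, if $m=3$, also $N_2:=L_{46}$ and $N_3:=L_{56}$. Contracting each $N_i$ to a node $\nu_i$ gives a Del Pezzo surface $Y\subset\PP^d$ of degree $d$, with hyperplane class $H=-K_Y$. The other curves keep their names on $Y$, and the \emph{degree} of a divisor is its intersection number with $H$.

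There are $m$ base point free pencils of conics $f_i\colon Y\ra\PP^1$ which concern us. For $m=2$ they are $|L-E_1|$ and $|2L-E_2-E_3-E_4-E_5|$. For $m=3$ they are $|G_i+G_{i+1}|$, where $i\in\ZZ/3\ZZ$ and
$$(G_1,G_2,G_3):=(L_{16},L_{25},L_{34}),\qquad (M_1,M_2,M_3):=(E_4,E_6,E_5).$$
Each pencil has three singular fibres, which we place over $0,\infty,1$. On $\tilde Y$ they are as follows.
$$\begin{array}{c|c|c|c}
 & 0&\infty&1\\ \hline
m=2,\ f_1 & L_{13}+E_3 & L_{12}+E_2 & E_4+N_1+E_5\\
m=2,\ f_2 & L_{24}+L_{35} & L_{25}+L_{34} & L_{23}+N_1+E_1\\
m=3,\ f_i & N_i+2M_i+N_{i+1} & G_i+G_{i+1} & L_{i,i+1}+N_{i-1}+E_{i-1}
\end{array}$$

Let $A:=(\CC\setminus\{0,1\})\times(\CC^*)^m$. For $a=(\la,c_1,\dots,c_m)\in A$ let $\Ga_i$ be the fibre of $f_i$ over $c_i$, and define divisors on $\tilde Y$ by
\begin{align*}
m=2:\quad &\tilde\De_1=\Ga_1+L_{12}+E_3,\qquad \tilde\De_2=\Ga_2+L_{24}+L_{25},\\
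&\tilde\De_3=L_{13}+E_2+L_{34}+L_{35}+N_1;\\
m=3:\quad &\tilde\De_i=\Ga_i+G_i+N_{i+1}.
\end{align*}
Modulo $2$, all three have class $E_2+E_3$ if $m=2$, and $E_4+E_5+E_6$ if $m=3$. Hence $\tilde\De_j+\tilde\De_k\equiv2\La_i$ for $\{i,j,k\}=\{1,2,3\}$, and these data determine a bidouble cover of $\tilde Y$.

Let $\pi\colon X=X_a\ra Y$ be the normalization of $Y$ in the function field of this cover. Write $\De_i$ for the image of $\tilde\De_i$ in $Y$, and $\De:=\De_1+\De_2+\De_3$. The involution $g_i\in G$ fixes the curves over $\De_i$ pointwise, and
$$\pi_*\hol_X=\hol_Y\oplus\bigoplus_{i=1}^3\hol_Y(-\La_i).$$
The curve $\De$ is reduced, its components are lines and smooth conics, and two components of the same $\De_i$ can meet only at a node. It passes through a node only when some $c_i=1$.

From the definitions we get, on $Y$, that $\De\equiv3H$ and $H\cdot\De_j=d$. Moreover $H\cdot\Ga_i=2$ and $\De_i\cdot\Ga_i=0$. Therefore
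\begin{equation}\label{num}
(H-\La_j)\cdot H=0\quad(j=1,2,3),\qquad (H-\La_i)\cdot\Ga_i=-1\quad(i\le m).
\end{equation}
We also have $\Ga_i\cdot\Ga_j=2$ for $i\ne j$. If $m=3$, then $H\equiv G_1+G_2+G_3$. If $m=2$, then
\begin{equation}\label{two}
H\equiv\Ga_1+\Ga_2,\qquad H-\La_3\equiv E_2-E_3,\qquad \De=\bigcup_{i=1,2}f_i^{-1}\{0,c_i,\infty\}.
\end{equation}

\begin{defin}
Let $B\subset A$ be the set of parameters such that no point of $Y$ lies on three components of $\De$. For $a\in B$, the minimal resolution $S$ of $X_a$ is a \emph{nodal Burniat surface} if $m=2$ and one $c_i$ equals $1$, or if $m=3$ and all $c_i$ equal $1$. Otherwise it is an \emph{extended Burniat surface}.
\end{defin}

\begin{rem}\label{compare}
We compare this with the definitions in \cite[\S1]{BC3}.

1) Suppose $c_i=1$, with $i=2$ if $m=2$. Then the $(-2)$-curve in $\Ga_i$ occurs in $\tilde\De_i$ and in exactly one other $\tilde\De_j$. Deleting it from both and adding it to the third divisor does not change the function field. The resulting divisors are those of \cite{BC3}.

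2) For $m=2$, the curves $(E_5,L_{34},L_{24},L_{23},E_1)$ can play the role of $(E_1,\dots,E_5)$, by the quadratic transformation centred at $P_2,P_3,P_4$. This preserves $N_1$ and $\tilde\De_3$, exchanges the two pencils, and exchanges $\tilde\De_1$ with $\tilde\De_2$. So $c_1=1$ gives the same surfaces as $c_2=1$. For $m=3$, the relabelling $(123)(465)$ of the points shifts the index $i$ by one.

3) $B$ is not empty. Take $c_2=1$ and $c_1$ general if $m=2$, and take $c_1=c_2=c_3=1$, $\la\neq-1$ if $m=3$. We get Burniat's nine lines in the plane, no three of which meet outside the $P_j$.

4) In \cite{BC3} the branch divisor is treated as having normal crossings, which is true for general parameters. Triple points have to be excluded, by Lemma \ref{rdp} below. Tangencies have to be allowed if $\NEB_4$ is to be closed, and all our proofs allow them. Part 2) of Theorem \ref{main} holds with either convention, since we prove that the map from $B$ to the moduli space is open.
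\end{rem}

\section{Local calculations along the branch curve}

The following classical fact is all that we need about quotients of rational double points.

\begin{lemma}\label{three}
Let a finite group $G$ act on a surface $X$ with at most rational double points. Then each point of $X/G$ lies on at most three branch curves of $X\ra X/G$.
\end{lemma}

\begin{proof}
The germ of $X$ at a point is a quotient of $(\CC^2,0)$ by a finite group acting freely off the origin. The stabilizer of the point lifts to this simply connected cover. So the germ of $X/G$ is $\CC^2/\Pi$ for a finite group $\Pi$, which we may assume to be linear. Its branch curves correspond to the $\Pi$-orbits of lines fixed pointwise by a nontrivial element. Such an element is not a scalar. Hence these are non free orbits for the image of $\Pi$ in $\Aut(\PP^1)$, and by the Hurwitz formula there are at most three of them.
\end{proof}

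\begin{lemma}\label{rdp}
For $a\in A$, the surface $X_a$ has at most rational double points if and only if $a\in B$.
\end{lemma}

\begin{proof}
Let $a\in B$. Over a smooth point of $Y$, the surface $X$ can be singular only where two different $\De_i$ meet. In local coordinates they are $y=0$ and $y=x^k$. The cover is $u^2=y$, $v^2=y-x^k$, which is smooth or of type $A_{k-1}$.

Consider a node $\nu$, with $(-2)$-curve $N$. If $\nu\notin\De$, then $N$ is a connected component of the branch divisor on $\tilde Y$. It is covered by two disjoint $(-1)$-curves, so $X$ is smooth over $\nu$. If $\nu\in\De$, then by Remark \ref{compare}, 1) and 2), $N$ belongs to one branch divisor and meets the rest of the branch locus transversally in two points, both on a second branch divisor. It is covered by a single $(-2)$-curve, so $X$ has a node over $\nu$.

Conversely, let $y$ lie on three components of $\De$. If $y$ is a node, the table shows that $m=2$ and $c_1=c_2=1$. Then four branch curves pass through $y$, and Lemma \ref{three} applies. If $y$ is smooth, it lies on $\De_1\cap\De_2\cap\De_3$, so $G$ fixes the point above it. If $X$ were Gorenstein there, $\omega_X$ would have a local generator which is an eigenvector for $G$. Each $g_i$ fixes a curve through the point, so it would act on this generator by $-1$. This contradicts $g_1g_2=g_3$.
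\end{proof}

\section{Nodal and extended Burniat surfaces form one family}

\begin{prop}\label{family}
The surfaces $X_a$ are the fibres of a flat family $\mathfrak X\ra A$ with normal total space and a fibrewise $G$-action. The set $B$ is open in $A$, and the family induces a morphism $\mu\colon B\ra\mathfrak M^{can}_{1,d}$ with finite fibres and image $\NEB_d$. For $a\in B$, the cover $\pi$ is the bicanonical map.
\end{prop}

\begin{proof}
The surfaces $Y$ form a family $\mathfrak Y\ra A$, which along the nodes is locally analytically $(\CC^2/\pm1)\times A$. The data $\De_i,\La_i$ are defined over $A$. They give a flat bidouble cover of the complement of the nodes, and we let $\mathfrak X$ be the normalization of $\mathfrak Y$ in this cover.

The direct image of $\hol_{\mathfrak X}$ is a sum of four reflexive sheaves of rank one. On $(\CC^2/\pm1)\times A$ such a sheaf is a direct summand of the direct image of a line bundle on $\CC^2\times A$, namely of its reflexive pull back. Hence $\mathfrak X$ is Cohen--Macaulay, and so it is flat over $A$ with Cohen--Macaulay fibres. The fibres are smooth in codimension one because $\De$ is reduced. Thus they are normal, and equal to the $X_a$. Having at most rational double points is an open condition, so $B$ is open by Lemma \ref{rdp}.

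Let $a\in B$. We have $2K_X\equiv\pi^*(2K_Y+\De)\equiv\pi^*H$, so $K_X$ is ample and $K_X^2=d$. By \eqref{num} and \eqref{two} the classes $K_Y+\La_j$ are nontrivial of degree zero. Hence $p_g=\sum_j h^0(K_Y+\La_j)=0$, which forces $\chi=1$. Now $h^0(2K_X)=d+1=h^0(H)$, so $\pi$ is the bicanonical map.

In particular $X$ determines the pair $(Y,\De)$. As $\tilde Y$ has finitely many $(-1)$-curves, there are finitely many choices for the $E_j$. Each choice determines $\la$ and the $f_i$, and leaves finitely many possibilities for the $c_i$.
\end{proof}

\section{Local deformations and twisted vector fields}

Fix $a\in B$, and let $Y^0$ be the smooth locus of $Y$. Put $\La_0:=0$, $\De_0:=\De$, and
$$V_j:=\{\theta\in H^0(Y^0,\Theta_Y(H-\La_j))\mid \theta\text{ is tangent to }\De_j\},\qquad j=0,1,2,3 .$$
The next lemma is the easy half of the character decomposition of \cite{Cat84,Par}.

\begin{lemma}\label{decomp}
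$h^2(S,\Theta_S)\le\sum_{j=0}^3\dim V_j$.
\end{lemma}

\begin{proof}
The dual of $H^2(\Theta_S)$ is $H^0(\Omega^1_S(K_S))=H^0(\Theta_S(2K_S))$, and $2K_S$ is the pull back of $H$. Over $Y^0\setminus{\rm Sing}\,\De$, the differential of $\pi$ embeds $\pi_*\Theta_X(H)$ in $\Theta_Y(H)\otimes\pi_*\hol_X=\bigoplus_j\Theta_Y(H-\La_j)$. So the $j$-th character space embeds in the space of sections of $\Theta_Y(H-\La_j)$, and these sections extend to $Y^0$ by Hartogs' theorem.

At a general point of $\De_j$ the cover is $(u,x)\mapsto(y=u^2,x)$, and the involution $u\mapsto-u$ acts trivially on the $j$-th character space. The invariant vector fields are generated by $u\partial_u=2y\partial_y$ and $\partial_x$, so they are tangent to $\De_j$.
\end{proof}

For $\theta\in V_j$ we study the derivative
$$df_i(\theta)\in H^0(Y,\hol_Y(H-\La_j+2\Ga_i)).$$
We shall use four elementary observations.
\begin{itemize}
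\item[(a)] $df_i(\theta)$ vanishes at the zeros of $\theta$, on the fibre components to which $\theta$ is tangent and, if $m=3$, on the double line $M_i$.
\item[(b)] If $\La_j$ is Cartier at a node, then $df_i(\theta)$ vanishes there. Indeed, $\theta$ lifts locally to a vector field on $\CC^2$ invariant under $\pm1$, and such a field is zero at the origin.
\item[(c)] A field $\theta\in V_0$ vanishes at each point of $Y^0$ where two components of $\De$ meet, by uniqueness of integral curves.
\item[(d)] A field $\theta\in V_0$ vanishes along each line $\ell\subset\De\cap Y^0$ which meets the rest of $\De$ in four distinct points. This follows from (c), since $\theta|_\ell$ is a section of $\Theta_\ell(H)\cong\hol_{\PP^1}(3)$.
\end{itemize}

\begin{prop}\label{noninv}
$V_j=0$ for $1\le j\le m$. If $m=2$, then $\dim V_3\le1$.
\end{prop}

\begin{proof}
Set $M_i:=0$ if $m=2$. On $Y^0$ the kernel of $df_i\colon\Theta_Y\ra\hol_Y(2\Ga_i)$ is $\hol_Y(H-2\Ga_i+M_i)$, which has degree zero for both values of $m$. Suppose that $0\neq\theta\in V_j$, with $j\ge1$, and $df_i(\theta)=0$. Then the class
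$$(H-2\Ga_i+M_i)+(H-\La_j)$$
is effective of degree zero, hence trivial. Intersecting with $\Ga_i$ gives $(H-\La_j)\cdot\Ga_i=-2$. So $df_i$ is injective on $V_j$ whenever $(H-\La_j)\cdot\Ga_i\ne-2$.

If $j\le m$, take $i=j$. The intersection number is $-1$ by \eqref{num}, so $df_j$ is injective on $V_j$. But $df_j(\theta)$ is a section of a sheaf of degree $-1$ on the general fibre of $f_j$, so it is zero.

If $m=2$ and $j=3$, take $i=1$. The intersection number is $(E_2-E_3)\cdot\Ga_1=0$, so $df_1$ embeds $V_3$ in $H^0(E_2-E_3+2\Ga_1)$. By (a), $df_1(\theta)$ vanishes on $E_2+L_{13}$. What remains is a section of $2\Ga_1-E_3-L_{13}\equiv\Ga_1$, and it vanishes at $\nu_1$ by (b). Such sections form a space of dimension one.
\end{proof}

\begin{prop}\label{inv}
$V_0=0$.
\end{prop}

\begin{proof}
Let $\theta\in V_0$. The map $(f_1,f_2)$ is generically finite, so it suffices to prove $df_1(\theta)=df_2(\theta)=0$. By the symmetries of Remark \ref{compare}, 2), we need only consider $\sigma:=df_1(\theta)\in H^0(H+2\Ga_1)$.

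\smallskip\noindent\underline{$m=2$.}
Each of the eight lines in the fibres over $0$ and $\infty$ meets the other line of its own fibre, and the three fibres of the other pencil contained in $\De$. These four points are distinct because $a\in B$. By (d) and (a), $\sigma$ vanishes on the eight lines and on $\Ga_1$, a curve of degree $10$. As $H+2\Ga_1$ has degree $8$, we get $\sigma=0$.

\smallskip\noindent\underline{$m=3$.}
Suppose $\sigma\ne0$. By (a),
$$\divi\sigma=\Ga_1+G_1+G_2+W,$$
where $W$ is a plane section containing $M_1$. We first identify $W$.

If $c_1\ne1$, then $\nu_3\in W$ by (b). So $W$ is cut by the plane through the three nodes, and $W=M_1+M_2+M_3$. If $c_1=1$, then $G_3$ meets $G_1$, $G_2$ and the two lines of $\Ga_1$ in four distinct points. So $W\supset G_3$ by (d), and $W=G_3+2M_1$.

Now let $p\in\Ga_2\cap\Ga_3$. By the table $p$ is not a node, so $\sigma(p)=0$ by (c). We have $p\notin\Ga_1$ since $a\in B$. Nor is $p$ on $G_1,G_2,G_3,M_2$ or $M_3$, since each of these lies in a fibre of $f_2$ or $f_3$ over $0$ or $\infty$. Hence $p\in M_1$. As $\Ga_2\cdot M_1=1$ and $\Ga_2\cdot\Ga_3=2$, the point $p$ is unique and the two conics are tangent there.

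Their common tangent line is the intersection of their planes. These planes cut out $\Ga_2+G_1$ and $\Ga_3+G_2$, so the line contains the point $q:=G_1\cap G_2$. The line also lies in the tangent plane of $Y$ at $p$, which cuts out $G_3+2M_1$. Thus $q\in G_3\cup M_1$. But $q\notin G_3$ since $a\in B$, and $q\notin M_1$ since $f_1(q)=\infty$. This is a contradiction.
\end{proof}

\begin{cor}\label{open}
For $a\in B$, the germs $\Def(S)$ and $\Def(X)$ are smooth of dimension $m+1$, and the maps $(B,a)\ra\Def(X)$ and $\mu$ are open. The set $\NEB_d$ is open, irreducible, normal and unirational, of dimension $m+1$.
\end{cor}

\begin{proof}
We have shown that $h^2(\Theta_S)\le3-m$. Since $h^0(\Theta_S)=0$, Riemann--Roch gives
$$h^1(\Theta_S)=10-2d+h^2(\Theta_S)\le m+1 .$$
By Proposition \ref{family} the map of germs $(B,a)\ra\Def(X)$ is finite. Together with the theorem of Burns and Wahl this yields
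$$m+1=\dim B\le\dim\Def(X)=\dim\Def(S)\le h^1(\Theta_S)\le m+1 .$$
So $\Def(S)$ is smooth. Then $\Def(X)$ is smooth too, because regularity descends along flat local homomorphisms \cite[Theorem 23.7]{Mat}. A finite map between smooth germs of equal dimension is open, so $(B,a)\ra\Def(X)$ is open.

Near $[X]$ the moduli space is the quotient of $\Def(X)$ by the finite group $\Aut(X)$. Hence it is normal there, and $\mu$ is open in the classical topology. The image of $\mu$ is constructible, so it is Zariski open. The remaining assertions hold because $B$ is an irreducible rational variety and $\mu$ has finite fibres.
\end{proof}

This proves part 2) of Theorem \ref{main}, and all of part 1) except the assertions on closed sets.

\section{One parameter limits for $K^2=4$}

In this section $m=2$, and the goal is the following result.

\begin{theo}\label{closed}
Let $T$ be a smooth curve, $0\in T$, and $T^*:=T\setminus\{0\}$. Let $\sX\ra T$ be a flat family of canonical surfaces whose restriction to $T^*$ is the pull back of $\mathfrak X$ by a morphism $a=(\la,c_1,c_2)\colon T^*\ra B$. Then $a$ extends to a morphism $T\ra B$, and the central fibre $\sX_0$ is isomorphic to $X_{a(0)}$.
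\end{theo}

We shrink $T$ around $0$ when needed, and let $t$ be a local parameter. By separatedness the action of $G$ extends to $\sX$. The quotient $\sZ:=\sX/G$ is a normal threefold. Its central fibre $\sZ_0=\sX_0/G$ is reduced and irreducible, and its other fibres are the surfaces $Y$.

Consider the rational functions $\xi_i:=f_i/c_i$ on $\sZ$. For $e\in\{0,1,\infty\}$, let $F_{i,e}$ be the closure of the divisor $\{\xi_i=e\}$ of $\sZ\setminus\sZ_0$. By \eqref{two}, these six divisors have no common components, and their sum $\sD$ is the closure of the union of the branch curves over $T^*$.

\begin{lemma}\label{merge}
No curve of $\sZ_0$ lies on two components of $\sD$, and no point of $\sZ_0$ lies on four.
\end{lemma}

\begin{proof}
Let $C\subset\sD\cap\sZ_0$ be an irreducible curve, and let $p$ be a general point of a curve in $\sX_0$ above it. Then $\sX\ra T$ is smooth at $p$. The stabilizer of $p$ is nontrivial, preserves $t$, and fixes the curve pointwise. After linearization it is therefore generated by $(u,x,t)\mapsto(-u,x,t)$. So $\sD$ is the smooth surface $u^2=0$ near the image of $p$, in the coordinates $(u^2,x,t)$. This proves the first claim, and shows that $C$ is a branch curve of $\sX_0\ra\sZ_0$.

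Each component of $\sD$ through a point of $\sZ_0$ cuts $\{t=0\}$ in a curve through that point. These are distinct branch curves, so the second claim follows from Lemma \ref{three}.
\end{proof}

\begin{prop}\label{extend}
The map $\varphi:=(\xi_1,\xi_2,{\rm pr}_T)$ is a finite morphism $\sZ\ra\PP^1\times\PP^1\times T$ of degree two.
\end{prop}

\begin{proof}
By \eqref{two}, the pull back of $F_{1,e}+F_{2,e'}$ to $\sX$ is linearly equivalent to $2K_{\sX/T}$ over $T^*$, for all $e,e'$. The same then holds over $T$, because $\sX_0$ is a principal prime divisor. In particular this pull back is Cartier and relatively ample.

Suppose that two of the divisors $F_{1,e}$ meet at a point $y$. Their intersection is contained in $\sZ_0$. By Lemma \ref{merge}, some $F_{2,e'}$ misses $y$. Hence the pull backs of the two divisors are Cartier at the points over $y$, and so they meet in a curve. This contradicts Lemma \ref{merge}. Therefore $F_{1,0},F_{1,1},F_{1,\infty}$ are pairwise disjoint.

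Write $\divi\xi_1=F_{1,0}-F_{1,\infty}+k\sZ_0$. Near a point of $F_{1,1}\cap\sZ_0$, the function $\xi_1$ is $t^k$ times a unit. It equals $1$ on $F_{1,1}\setminus\sZ_0$, so $k=0$. Thus the zeros and poles of $\xi_1$ are disjoint, and $\xi_1$ is a morphism. The same argument applies to $\xi_2$.

Finally, $\hol(1,1)$ pulls back to $2K_{\sX/T}$, so $\varphi$ is finite. Its degree is $\Ga_1\cdot\Ga_2=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
In the affine coordinates $(z:x:1)$ of the plane,
$$f_1=x,\qquad f_2=y:=\frac{(z-1)(z-\la x)}{(z-\la)(z-x)} .$$
The second formula is a quadratic equation for $z$, with discriminant
$$\beta(x,y)=(xy-\la x-\la y+1)^2-4(1-\la)^2xy .$$
Since $-K_Y\equiv\Ga_1+\Ga_2$, the double cover $(f_1,f_2)\colon Y\ra\PP^1\times\PP^1$ has a branch curve of bidegree $(2,2)$. This curve is therefore $\{\beta=0\}$.

Regard $b:=\beta(c_1\xi_1,c_2\xi_2)$ as a form of bidegree $(2,2)$ whose coefficients are rational functions on $T$. Choose $n\in\ZZ$ so that $t^nb$ is regular and not identically zero at $t=0$. The branch locus of $\varphi$ is closed, so it contains $\{t^nb=0\}$.

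The branch locus contains none of the four \emph{corners} $\xi_1,\xi_2\in\{0,\infty\}$, $t=0$. Indeed, for $e\in\{0,\infty\}$ the divisor $F_{i,e}$ has two components, each of which maps onto $\{\xi_i=e\}$. If a corner had only one preimage, this point would lie on four components of $\sD$, against Lemma \ref{merge}.

So the four corner coefficients of $t^nb$,
$$t^n,\qquad t^n\la^2c_1^2,\qquad t^n\la^2c_2^2,\qquad t^nc_1^2c_2^2,$$
are units at $0$. It follows that $n=0$ and that $\la,c_1,c_2$ are units.

Where $b\neq0$, the threefold $\sZ$ is the \'etale cover $w^2=b$. If $\la(0)=1$, then $b|_{t=0}$ is a square and $\sZ_0$ is reducible, which is false. Hence $a$ extends to a morphism $T\ra A$.

Now $\sX$ and $a^*\mathfrak X$ are both normal, being flat over $T$ with normal fibres. Both are finite over $\PP^1\times\PP^1\times T$, and they agree over $T^*$. So they are isomorphic, and $\sX_0\cong X_{a(0)}$. As $\sX_0$ has at most rational double points, $a(0)\in B$ by Lemma \ref{rdp}.
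\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $B'\subset B$ be a closed subvariety. Every point of the closure of $\mu(B')$ is the central fibre of a family as in Theorem \ref{closed}, with $a(T^*)\subset B'$: take a suitable curve in the Hilbert scheme of $5$-canonical models and make a finite base change. Hence $\mu(B')$ is closed.

With $B'=B$ we find that the irreducible open set $\NEB_4$ is closed, so it is a connected component. With $B'=B\cap\{c_2=1\}$ we find that the nodal Burniat surfaces form an irreducible closed set. This set contains no extended Burniat surface, because for the latter the branch curve of the bicanonical map misses the node.
\end{proof}

\section{Deformations of the group action}

We finish by deducing \cite[Theorem 0.2]{BC3}. Here $\Def(S,G)$ and $\Def(X,G)$ are the subspaces of deformations to which the action extends, and actions are taken up to automorphisms of $G$. The count of deformation types of pairs $(S,G)$ refers to branch divisors with normal crossings on $\tilde Y$, as in \cite{BC3}.

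\begin{theo}[Bauer--Catanese]
Let $S$ be a nodal Burniat surface with $K^2_S=4$ or $3$, with canonical model $X$. Then $\Def(X,G)=\Def(X)$ and $\Def(S,G)\ne\Def(S)$, and the map $\Def(S,G)\ra\Def(X,G)$ is not surjective.

For nodal and extended Burniat surfaces with given $K^2$, the pairs $(X,G)$ form one deformation type. The pairs $(S,G)$ form two types if $K^2=4$, and four if $K^2=3$.
\end{theo}

\begin{proof}
The group $G$ acts on the family over the connected base $B$, and $(B,a)$ maps onto the smooth germ $\Def(X)$. This gives both statements on $(X,G)$.

In a smooth family with a $G$-action, the fixed locus of each $g_i$ is smooth and proper over the base. On a nodal Burniat surface, the $(-2)$-curve over a node of $Y$ is fixed pointwise by some $g_i$, so it persists over $\Def(S,G)$. On the other hand $X_a$ is smooth for general $a$, by Bertini's theorem and the proof of Lemma \ref{rdp}. So $\Def(S,G)$ does not map onto $\Def(X)$, whereas $\Def(S)$ does.

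Let $n$ be the number of indices with $c_i=1$. It takes the values $0,1$ if $m=2$, and $0,1,2,3$ if $m=3$; all of them occur near the parameters of Remark \ref{compare}, 3). Up to the symmetries of Remark \ref{compare}, 2), the normal crossing parameters with given $n$ form an irreducible set. Blowing up the nodes of $X_a$ over this set gives a smooth family with a $G$-action. Finally, the number of $G$-orbits of curves on $S$ fixed pointwise by an involution is $10+2n$ if $m=2$, and $6+2n$ if $m=3$. So $n$ is a deformation invariant of $(S,G)$.
\end{proof}

\begin{thebibliography}{Cat84}

\bibitem[AH]{AH} V. Alexeev, X. Hu, \emph{Explicit KSBA compactifications of moduli spaces of secondary and tertiary Burniat surfaces}, arXiv:2309.11397.

\bibitem[BC2]{BC2} I. Bauer, F. Catanese, \emph{Burniat surfaces II: secondary Burniat surfaces form three connected components of the moduli space}, Invent. Math. 180 (2010), 559--588. Erratum, ibid. 197 (2014), 237--240.

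\bibitem[BC3]{BC3} I. Bauer, F. Catanese, \emph{Burniat surfaces III: deformations of automorphisms and extended Burniat surfaces}, Doc. Math. 18 (2013), 1089--1136. Our references follow the numbering of arXiv:1012.3770.

\bibitem[BW]{BW} D. Burns, J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974), 67--88.

\bibitem[Cat84]{Cat84} F. Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. 19 (1984), 483--515.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Mathematics 231, Cambridge University Press, 2023.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[NP]{NP} J. Neves, R. Pignatelli, \emph{Unprojection and deformations of tertiary Burniat surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 225--254.

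\bibitem[Par]{Par} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991), 191--213.

\end{thebibliography}

\end{document}
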